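\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmap}{Theorem~A'}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\ch}{\mathsf{CH}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\err}{Err}
\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}

\subjclass[2020]{Primary 03E35; Secondary 03E02, 05C15, 05C63}

\title[A conjecture of Erd\H os, Galvin and Hajnal]{Special edge colorings and a conjecture of\\ Erd\H os, Galvin and Hajnal}
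\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
According to a 1975 conjecture of Erd\H os, Galvin and Hajnal, the edges of any $\aleph_1$-chromatic graph can be colored with $\aleph_1$ colors so that, whenever the vertices are split into countably many sets, one of the sets carries all colors.
It is shown that the conjecture may fail, even for two colors, and even in the presence of $\gch$ and $\diamondsuit$.
No large cardinals are used.

For graphs of size $\aleph_1$, the conjecture is thus independent of $\zfc$.
\end{abstract}
\maketitle

\section{Introduction}

A graph is uncountably chromatic when every decomposition of its vertices into countably many pieces has a piece that spans an edge. The following assertions ask for a piece that spans more. In all of them, decompositions are of the vertex set.
\begin{itemize}
\item[(K)] The complete graph on $\omega_1$ has an edge coloring with $\aleph_1$ colors such that every countable decomposition has a piece on which all colors appear;
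\item[(EGH)] Every graph of chromatic number $\aleph_1$ has an edge coloring with $\aleph_1$ colors such that every countable decomposition has a piece on which all colors appear;
\item[(EGH$_2$)] Every graph of chromatic number $\aleph_1$ has an edge coloring with two colors such that every countable decomposition has a piece on which both colors appear;
\item[(ENL)] Every graph of chromatic number $\aleph_1$ has an orientation such that every countable decomposition has a piece containing a directed cycle.
\end{itemize}

Both (K) and (EGH$_2$) follow from (EGH). Also (ENL)$\implies$(EGH$_2$): order the vertices linearly, and color each edge according to whether it is directed up or down.

(EGH) goes back to the 1975 paper of Erd\H os, Galvin and Hajnal \cite{EGH} in which the \emph{simultaneous chromatic number} was introduced, and is listed as Problem~1176 in \cite{Bloom}.
In 1987, Todor\v cevi\'c \cite{Tod} proved $\aleph_1\nrightarrow[\aleph_1]^2_{\aleph_1}$, so (K) is a theorem of $\zfc$.
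In 2003, Hajnal and Komj\'ath \cite{HK} devoted a paper to (EGH). They showed, in particular, that it consistently holds for all graphs of size $\aleph_1$, and left the conjecture open.
In 2004, D\v zamonja, Komj\'ath and Morgan \cite{DKM} obtained a positive consistency result of the same kind at the successor of a singular cardinal.
For recent work on the case of complete graphs, see Todor\v cevi\'c and Zhang \cite{TZ}.

(ENL) is an uncountable version of a conjecture of Erd\H os and Neumann-Lara. In 2018, D.~Soukup \cite{Soukup} proved that it holds for graphs of size $\aleph_1$ under $\diamondsuit^+$, and that it consistently fails for such a graph. The latter is the closest negative result known to us. It does not decide (EGH$_2$), since an acyclic piece may well contain edges of both directions.

Our main result is that the weak assertion (EGH$_2$) is already unprovable.

\begin{thma}
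If $\zfc$ is consistent, then so is $\zfc+\gch+\diamondsuit$ together with the following statement.
There is a graph of size and chromatic number $\aleph_1$ such that, for every coloring of its edges with finitely many colors, the vertex set is the union of countably many monochromatic sets.
\end{thma}

So (EGH), (EGH$_2$) and (ENL) all fail in this model, and the hypothesis $\diamondsuit^+$ of Soukup's theorem cannot be reduced to $\diamondsuit$.
The positive direction for graphs of size $\aleph_1$ has a short proof from $\diamondsuit^*$, which we include in Section~\ref{positive}. The two directions together give:

\begin{thmap}
The restrictions of {\rm(EGH)} and {\rm(EGH$_2$)} to graphs of size $\aleph_1$ are independent of $\zfc+\gch+\diamondsuit$.
\end{thmap}

The counterexample does not depend on $\ch$, and is compatible with a substantial fragment of Martin's Axiom.

\begin{thmb}
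The existence of a graph as in Theorem~A is also consistent with $\MA(\sigma\text{-linked})+2^{\aleph_0}=\aleph_2$.
\end{thmb}

Theorems A and B are proved in Sections \ref{forcing} and \ref{linked}, respectively.
The plan is taken from the work of Kojman, Rinot and Stepr\=ans \cite[\S4]{KRS} on colorings of the complete graph over a partition.
They make one coloring after another \emph{special} by adding a decomposition of $\omega_1$ into countably many homogeneous sets, and they keep a strongly Luzin set alive by a padding argument.
A condition is first padded with fresh labels and then extended inside a countable model. This is done for many paddings, and only afterwards does one select a padding which is harmless for what lies outside the model.
We use that argument with countable conditions, the object outside the model being the ladder at its height.
What has to be added is a property of countable models which witnesses that the graph is uncountably chromatic, tells us which color to keep, and survives the iteration. This is Definition~\ref{good}.

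The other tools are classical. Graphs built from ladder systems are due to Hajnal and M\'at\'e \cite{HM}, and Avraham, Devlin and Shelah \cite{ADS} showed how to make them countably chromatic without adding reals. Placing the ladders on a co-stationary set in order to preserve $\ch$ and $\diamondsuit$ is a device of Shelah \cite{Sh77}. Our iteration lemma follows the proof of Shelah's preservation theorem for properness, much as Miyamoto's theorem on preserving Souslin trees \cite{Miyamoto} does.

\section{Edge colorings and ladder systems}\label{prelim}

Edges of a graph on $\omega_1$ are written as pairs $(\alpha,\beta)$ with $\alpha<\beta$.

\begin{defn}
Let $(\omega_1,E)$ be a graph and let $c$ be a coloring of $E$.
\begin{itemize}
\item A set $X\s\omega_1$ is \emph{monochromatic} iff $c$ takes at most one value on $E\cap[X]^2$;
\item $c$ is \emph{special} iff $\omega_1$ is the union of countably many monochromatic sets.
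\end{itemize}
\end{defn}

\begin{remark}\label{easy}
(1) If all colorings $c:E\to2$ are special, then so are all colorings of $E$ with finitely many colors. Indeed, take a common refinement of the decompositions for the characteristic functions of the color classes.

(2) A graph on $\omega_1$ in which every vertex has finitely many smaller neighbors is countably chromatic, as the vertices may be colored by recursion.
\end{remark}

\begin{conv}
Throughout, $S$ is a stationary and co-stationary subset of $\omega_1$ consisting of nonzero limit ordinals, and $T:=\omega_1\setminus S$.
A \emph{ladder system} is a sequence $\vec L=\langle L_\beta\mid\beta<\omega_1\rangle$ such that $L_\beta$ is a cofinal subset of $\beta$ of order type $\omega$ for $\beta\in S$, and $L_\beta=\emptyset$ for $\beta\in T$.
Its graph is $\Gamma(\vec L):=(\omega_1,E)$, where $E:=\{(\alpha,\beta)\mid\alpha\in L_\beta\}$.

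A \emph{partial map} is a function from a subset of $\omega_1$ to $\omega_1$.
The letter $\theta$ denotes a regular cardinal $\ge\aleph_2$. For a countable $M\prec\HH_\theta$, we write $\delta_M:=M\cap\omega_1$.
\end{conv}

\begin{defn}\label{good}
Let $\vec L$ be a ladder system. For $\delta<\omega_1$ and a partial map $F$, let
$$L_\delta^F:=\{\alpha\in L_\delta\cap\dom(F)\mid L_\delta\cap(\alpha,F(\alpha)]=\emptyset\}.$$
For a countable $M\prec\HH_\theta$ and $\delta:=\delta_M$:
\begin{itemize}
\item a set $A\s L_\delta$ is \emph{$M$-large} iff $A\cap L_\delta^F\neq\emptyset$ for every partial map $F\in M$ such that $\delta\in\dom(F)$;
\item $M$ is \emph{good} iff $\delta\in S$ and $L_\delta$ is $M$-large.
\end{itemize}
\end{defn}

We do not ask $L_\delta$ to meet every uncountable subset of $\omega_1$ in $M$, but only those that contain $\delta$. These sets are closed under finite intersections, which gives the next lemma.

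\begin{lemma}\label{split}
If $M$ is good and $L_{\delta_M}=A_0\cup A_1$, then $A_0$ or $A_1$ is $M$-large.
\end{lemma}
\begin{proof}
Write $\delta:=\delta_M$. Suppose that for each $i<2$ there is a partial map $F_i\in M$ with $\delta\in\dom(F_i)$ and $A_i\cap L_\delta^{F_i}=\emptyset$.
Let $F$ be the pointwise maximum of $F_0$ and $F_1$ on $\dom(F_0)\cap\dom(F_1)$.
Then $F\in M$, $\delta\in\dom(F)$ and $L_\delta^F\s L_\delta^{F_0}\cap L_\delta^{F_1}$. Hence $L^F_\delta$ is empty, and $M$ is not good.
\end{proof}

Good models will be obtained from diamond, in the following familiar form.

\begin{lemma}\label{guess}
Assume $\diamondsuit(S)$ and $\diamondsuit(T)$. Then there are a sequence $\langle N_\delta\mid\delta<\omega_1\rangle$ of countable transitive sets and a ladder system $\vec L$ such that, for every $\theta$ and every $x\in\HH_\theta$:
\begin{enumerate}
\item for each $Z\in\{S,T\}$, there is a countable $M\prec\HH_\theta$ with $x\in M$ and $\delta_M\in Z$ whose transitive collapse is $N_{\delta_M}$;
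\item there is a good $M\prec\HH_\theta$ with $x\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\langle R_\delta\mid\delta<\omega_1\rangle$ with $R_\delta\s\delta\times\delta$ such that, for every $R\s\omega_1\times\omega_1$, the set $\{\delta\mid R\cap(\delta\times\delta)=R_\delta\}$ has stationary intersection with both $S$ and $T$.
Let $N_\delta$ be the transitive set for which $(N_\delta,{\in})\cong(\delta,R_\delta)$, if there is one, and let $N_\delta:=\emptyset$ otherwise.

(1) Take a continuous increasing chain $\langle M_\nu\mid\nu<\omega_1\rangle$ of countable elementary submodels of $\HH_\theta$ with $x\in M_0$ and $\nu\s M_\nu$.
Fix a bijection $b:\omega_1\to\bigcup_{\nu<\omega_1}M_\nu$, and let $R:=\{(\alpha,\beta)\mid b(\alpha)\in b(\beta)\}$.
For club many $\delta$, we have $b[\delta]=M_\delta$ and $M_\delta\cap\omega_1=\delta$. Choose such a $\delta$ in $Z$ with $R\cap(\delta\times\delta)=R_\delta$, and let $M:=M_\delta$.

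(2) We first define $L_\delta$ for $\delta\in S$. Let $\langle F_n\mid n<\omega\rangle$ list the identity function on $\delta$ together with all functions in $N_\delta$ from a cofinal subset of $\delta$ to $\delta$.
Let $\langle\delta_n\mid n<\omega\rangle$ be cofinal in $\delta$. Recursively choose $\alpha_n\in\dom(F_n)$ above $\delta_n$ so that $\alpha_{n+1}>\max\{\alpha_n,F_n(\alpha_n)\}$, and put $L_\delta:=\{\alpha_n\mid n<\omega\}$.

Now let $M$ be given by (1) for $Z=S$, and let $\delta:=\delta_M$. Suppose that $F\in M$ is a partial map with $\delta\in\dom(F)$.
As $\dom(F)\nsubseteq M$, it is uncountable. By elementarity, $\dom(F)\cap\delta$ is cofinal in $\delta$ and is mapped by $F$ into $\delta$.
The collapse sends $F$ to $F\restriction\delta$, so $F\restriction\delta=F_n$ for some $n$. Then $\alpha_n\in L_\delta^F$.
\end{proof}

\section{Strong edge colorings from $\diamondsuit^*$}\label{positive}

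This section supplies the positive half of Theorem~A'. We claim no novelty for it; compare \cite{HK} and \cite[\S4]{Soukup}.
Recall that $\diamondsuit^*$ provides countable families $\mathcal A_\delta\s\mathcal P(\delta)$, for $\delta<\omega_1$, such that every $X\s\omega_1$ satisfies $X\cap\delta\in\mathcal A_\delta$ for club many $\delta$.

\begin{prop}\label{star}
Assume $\diamondsuit^*$, and let $(\omega_1,E)$ be an uncountably chromatic graph. Then there is $c:E\to\omega_1$ such that every countable decomposition of $\omega_1$ has a piece $X$ with $c[E\cap[X]^2]=\omega_1$.
\end{prop}
\begin{proof}
For $\beta<\omega_1$, let $E_\beta:=\{\alpha<\beta\mid(\alpha,\beta)\in E\}$. There are countably many infinite sets of the form $A\cap E_\beta$ with $A\in\bigcup_{\delta\le\beta}\mathcal A_\delta$. So we may define $c(\cdot,\beta):E_\beta\to\beta+1$ to map each of them onto $\beta+1$.

Any countable decomposition has a piece $X$ that induces an uncountably chromatic graph. Let $\gamma<\omega_1$. Fix a club $C\s\omega_1\setminus\gamma$ such that $X\cap\delta\in\mathcal A_\delta$ for all $\delta\in C$, and write $\beta^-:=\sup(C\cap(\beta+1))$.

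The edges $(\alpha,\beta)$ in $[X]^2$ with $\beta^-\le\alpha$ satisfy $\alpha^-=\beta^-$. They form a graph with countable components, which is countably chromatic.
The union of two countably chromatic graphs is countably chromatic, so the remaining edges in $[X]^2$ form an uncountably chromatic graph.
By Remark~\ref{easy}(2), there is $\beta\in X$ for which $X\cap\beta^-\cap E_\beta$ is infinite.
Then $\beta^-\in C$, so $X\cap\beta^-\in\mathcal A_{\beta^-}$ and $\gamma\le\beta$. Hence $c(\alpha,\beta)=\gamma$ for some $\alpha\in X\cap E_\beta$.
\end{proof}

\section{Diamond and special edge colorings}\label{forcing}

In view of Remark~\ref{easy}(1), Theorem~A is a consequence of the following.

\begin{thm}\label{main}
Assume $\gch$, $\diamondsuit(S)$ and $\diamondsuit(T)$. Then there are a ladder system $\vec L$ and a cardinal-preserving forcing extension with no new reals in which:
\begin{itemize}
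\item $\gch$ and $\diamondsuit$ hold;
\item $\Gamma(\vec L)$ has chromatic number $\aleph_1$;
\item every coloring of the edges of $\Gamma(\vec L)$ with two colors is special.
\end{itemize}
\end{thm}

Fix a ladder system $\vec L$, and let $E$ be the edge set of $\Gamma(\vec L)$. Goodness always refers to this $\vec L$, also in forcing extensions.
The next two definitions are the counterparts of \cite[Definitions 4.2 and 4.3]{KRS}.

\begin{defn}
Let $c:E\to2$. For a function $q$ from an ordinal $\le\omega_1$ to $\omega\times2$, and for $\beta\in\dom(q)$ with $q(\beta)=(n,i)$, let
$$\err_q(\beta):=\{\alpha\in L_\beta\mid q(\alpha)=(n,i)\text{ and }c(\alpha,\beta)\neq i\}.$$
The conditions of $\QQ(c)$ are the functions $q$ into $\omega\times 2$ such that:
\begin{enumerate}
\item $\dom(q)$ is either $0$ or a countable successor ordinal;
\item $\err_q(\beta)$ is finite for all $\beta\in\dom(q)$.
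\end{enumerate}
The order is given by $q\le p$ iff $q\supseteq p$.
\end{defn}

\begin{defn}
Fix injections $e_\gamma:\gamma+1\to\omega\setminus\{0\}$ for $\gamma<\omega_1$.
For $q\in\QQ(c)$ and $\dom(q)\le\gamma<\omega_1$, the \emph{padding} $q^\wedge\gamma$ is the function with domain $\gamma+1$ that extends $q$ and sends each $\alpha\in[\dom(q),\gamma]$ to $(e_\gamma(\alpha),0)$.
\end{defn}

The choice of the injections is immaterial. When working with an elementary submodel $M$, we take $\langle e_\gamma\mid\gamma<\omega_1\rangle$ to be in $M$.

Every padding is a condition. Indeed, if $\beta\in S\cap[\dom(q),\gamma]$, then $\dom(q)<\beta$ by Clause~(1), and $\err_{q^\wedge\gamma}(\beta)$ is contained in the finite set $L_\beta\cap\dom(q)$.
Note that no new point of a padding receives the label $(0,0)$ or $(0,1)$.

\begin{lemma}\label{special}
$\QQ(c)$ forces that $c$ is special.
\end{lemma}
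\begin{proof}
By padding, $\{q\mid\gamma\in\dom(q)\}$ is dense for every $\gamma<\omega_1$. So the union of the generic filter is a function $f:\omega_1\to\omega\times2$ all of whose sets $\err_f(\beta)$ are finite.
By Remark~\ref{easy}(2), there is $h:\omega_1\to\omega$ such that $h(\alpha)\neq h(\beta)$ whenever $\alpha\in\err_f(\beta)$.
For all $n,m<\omega$ and $i<2$, every edge inside $f^{-1}\{(n,i)\}\cap h^{-1}\{m\}$ has color $i$.
\end{proof}

We use the basic theory of proper forcing as presented in \cite{Abraham}. In particular, suppose that $\QQ\in M\prec\HH_\theta$, that $\mathcal P(\QQ)\in\HH_\theta$, and that $G$ is $\QQ$-generic. Then $M[G]\prec\HH_\theta^{V[G]}$, and if $G$ contains an $(M,\QQ)$-generic condition, then $M[G]\cap V=M$.
A \emph{name for a partial map} is a name which every condition forces to be a partial map. Every partial map in $M[G]$ has such a name in $M$.

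\begin{defn}
A poset $\QQ$ is \emph{$\vec L$-proper} iff it is proper and the following holds for every $\theta$ with $\mathcal P(\QQ)\in\HH_\theta$.
If $M\prec\HH_\theta$ is good, $\vec L,\QQ\in M$ and $p\in\QQ\cap M$, then some $(M,\QQ)$-generic $q\le p$ forces that $M[\dot G]$ is good.
\end{defn}

The heart of the proof is the next lemma.

\begin{lemma}\label{step}
For every $c:E\to2$, the poset $\QQ(c)$ is $\vec L$-proper.
\end{lemma}
\begin{proof}
Write $\QQ:=\QQ(c)$. Suppose that $\mathcal P(\QQ)\in\HH_\theta$, that $M\prec\HH_\theta$ is countable with $\vec L,\QQ\in M$, and that $p\in\QQ\cap M$. Let $\delta:=\delta_M$, and for $j<2$ let
$$A_j:=\{\alpha\in L_\delta\mid c(\alpha,\delta)=j\}.$$
If $M$ is good, use Lemma~\ref{split} to fix $i<2$ such that $A_i$ is $M$-large. Otherwise, let $i:=0$.
We intend to give $\delta$ the label $(0,i)$, so we keep this label away from
$$B:=L_\delta\setminus(A_i\cup\dom(p)).$$
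Call a condition $r$ \emph{safe} iff $r\in M$, $r\le p$, and $r(\beta)\neq(0,i)$ for all $\beta\in B\cap\dom(r)$.
Then $p$ is safe. Moreover, if $r$ is safe and $\dom(r)\le\gamma<\delta$, then $r^\wedge\gamma$ is safe.

\begin{claim}\label{c1}
If $r$ is safe and $D\in M$ is dense in $\QQ$, then $r$ has a safe extension in $D$.
\end{claim}
\begin{proof}
In $M$, choose a sequence $\langle s_\gamma\mid\dom(r)\le\gamma<\omega_1\rangle$ of elements of $D$ with $s_\gamma\le r^\wedge\gamma$.
By elementarity, there is $\epsilon$ with $\dom(r)<\epsilon<\delta$ such that $\dom(s_\gamma)\le\epsilon$ for all $\gamma\in[\dom(r),\epsilon)$.
The set $L_\delta\cap\epsilon$ is finite, so we may let $\gamma:=\max(\{\dom(r)\}\cup(L_\delta\cap\epsilon))$.
Then $s_\gamma\in M$ and $L_\delta\cap\dom(s_\gamma)\s\gamma+1$. Since $r^\wedge\gamma$ is safe, so is $s_\gamma$.
\end{proof}

\begin{claim}\label{c2}
Suppose that $M$ is good, $r$ is safe, and $\dot F\in M$ is a name for a partial map. Then $r$ has a safe extension which either forces $\delta\notin\dom(\dot F)$ or forces $L_\delta^{\dot F}\neq\emptyset$.
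\end{claim}
\begin{proof}
Assume that no safe extension of $r$ forces $\delta\notin\dom(\dot F)$.
Let $Y$ be the set of all $\alpha\in(\dom(r),\omega_1)$ with the following property: for every $\gamma\in[\dom(r),\alpha)$, there are $s_{\alpha,\gamma}\in\QQ$ and $\rho_{\alpha,\gamma}<\omega_1$ such that
$$s_{\alpha,\gamma}\le r^\wedge\gamma\quad\text{and}\quad s_{\alpha,\gamma}\Vdash\text{``}\alpha\in\dom(\dot F)\text{ and }\dot F(\alpha)=\rho_{\alpha,\gamma}\text{''}.$$
Then $Y\in M$, and we may take the assignment $(\alpha,\gamma)\mapsto(s_{\alpha,\gamma},\rho_{\alpha,\gamma})$ to be in $M$.
For each $\gamma\in[\dom(r),\delta)$, the condition $r^\wedge\gamma$ is safe, so it does not force $\delta\notin\dom(\dot F)$. Therefore $\delta\in Y$.

Define $F^*:Y\to\omega_1$ by
$$F^*(\alpha):=\sup\{\max\{\dom(s_{\alpha,\gamma}),\rho_{\alpha,\gamma}\}\mid\dom(r)\le\gamma<\alpha\}.$$
This is a partial map in $M$ with $\delta$ in its domain. As $A_i$ is $M$-large, we may pick $\alpha\in A_i\cap L_\delta^{F^*}$.
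Now we select the padding. Let $\gamma:=\max(\{\dom(r)\}\cup(L_\delta\cap\alpha))$, so that $\gamma<\alpha$, and let $s:=s_{\alpha,\gamma}$. Then $s\in M$ and $s\le r$.

To check that $s$ is safe, let $\beta\in B\cap\dom(s)$. Since $\beta<F^*(\alpha)$ and $L_\delta\cap(\alpha,F^*(\alpha)]=\emptyset$, we have $\beta\le\alpha$.
Since $\alpha\in A_i$, we have $\beta\neq\alpha$. So $\beta\le\gamma$, and $s(\beta)=(r^\wedge\gamma)(\beta)\neq(0,i)$.

Finally, $s$ forces that $\dot F(\alpha)=\rho_{\alpha,\gamma}\le F^*(\alpha)$, and hence that $\alpha\in L_\delta^{\dot F}$.
\end{proof}

Build a decreasing sequence $\langle r_n\mid n<\omega\rangle$ of safe conditions which, by Claim~\ref{c1}, meets every dense subset of $\QQ$ in $M$.
If $M$ is good, arrange also that for every name $\dot F\in M$ for a partial map, some $r_n$ is as in Claim~\ref{c2}.
The function $\bigcup_{n<\omega}r_n$ has domain $\delta$. Extend it to a function $q$ on $\delta+1$ by setting $q(\delta):=(0,i)$.
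By safety, $\err_q(\delta)$ is contained in the finite set $L_\delta\cap\dom(p)$, so $q$ is a condition.
It extends $p$ and is $(M,\QQ)$-generic. If $M$ is good, then $q$ forces that $M[\dot G]$ is good.
\end{proof}

We turn to iterations.

\begin{lemma}\label{iteration}
Suppose:
\begin{itemize}
\item $\langle\PP_\xi,\dot\QQ_\nu\mid\xi\le\eta,\ \nu<\eta\rangle$ is a countable-support iteration in which every iterand is forced to be $\vec L$-proper;
\item $\theta$ is sufficiently large;
\item $M\prec\HH_\theta$ is good and contains $\vec L$ and the iteration.
\end{itemize}
Then every $p\in\PP_\eta\cap M$ has an $(M,\PP_\eta)$-generic extension forcing that $M[\dot G_\eta]$ is good.
\end{lemma}
\begin{proof}
Each $\PP_\xi$ is proper, by Shelah's theorem. Let $\delta:=\delta_M$. For $\xi\in M\cap(\eta+1)$, say that $q\in\PP_\xi$ is \emph{$\xi$-suitable} iff it is $(M,\PP_\xi)$-generic and forces that $M[\dot G_\xi]$ is good.
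We prove the following by induction on $\zeta\in M\cap(\eta+1)$.
\begin{itemize}
\item[$(*)_\zeta$] Suppose that $\xi\in M\cap(\zeta+1)$, that $q$ is $\xi$-suitable, and that $\dot p$ is a $\PP_\xi$-name such that $q\Vdash$ ``$\dot p\in\PP_\zeta\cap M$ and $\dot p\restriction\xi\in\dot G_\xi$''.
Then there is a $\zeta$-suitable $q^+$ such that $q^+\restriction\xi=q$ and $q^+\Vdash\dot p\in\dot G_\zeta$.
\end{itemize}
The lemma is the instance $\xi=0$ of $(*)_\eta$. If $\xi=\zeta$, then $q^+:=q$ works, so assume $\xi<\zeta$.

$\br$ Suppose that $\zeta=\nu+1$, so that $\nu\in M$. By $(*)_\nu$, there is a $\nu$-suitable $q'$ with $q'\restriction\xi=q$ forcing $\dot p\restriction\nu\in\dot G_\nu$.
If $G_\nu$ is generic and contains $q'$, then $M[G_\nu]$ is good and contains $\vec L$, $\QQ_\nu$ and $p(\nu)$.
So $p(\nu)$ has an $(M[G_\nu],\QQ_\nu)$-generic extension forcing that the further extension of $M[G_\nu]$ is good. Let $q^+$ be $q'$ followed by a name for such a condition.

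$\br$ Suppose that $\zeta$ is a limit ordinal. Fix an increasing sequence $\langle\xi_n\mid n<\omega\rangle$ of elements of $M\cap\zeta$, cofinal in $M\cap\zeta$, with $\xi_0=\xi$.
Let $\langle D_n\mid n<\omega\rangle$ list the dense subsets of $\PP_\zeta$ in $M$, and let $\langle\dot F_n\mid n<\omega\rangle$ list the $\PP_\zeta$-names for partial maps in $M$.
Starting with $q_0:=q$ and $\dot p_0:=\dot p$, we construct conditions $q_n$ and $\PP_{\xi_n}$-names $\dot p_n$ such that:
\begin{enumerate}
\item $q_n$ is $\xi_n$-suitable, and $q_{n+1}\restriction\xi_n=q_n$;
\item $q_n\Vdash$ ``$\dot p_n\in\PP_\zeta\cap M$ and $\dot p_n\restriction\xi_n\in\dot G_{\xi_n}$'';
\item $q_{n+1}\Vdash$ ``$\dot p_{n+1}\le\dot p_n$ and $\dot p_{n+1}\in D_n$''.
\end{enumerate}

Given $q_n$ and $\dot p_n$, work in $V[G_{\xi_n}]$ for a generic $G_{\xi_n}$ containing $q_n$. Let
$$R_n:=\{r\in\PP_\zeta\mid r\le p_n\text{ and }r\restriction\xi_n\in G_{\xi_n}\},$$
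and define a partial map $F_n^*$ by
$$F_n^*(\alpha):=\min\{\rho<\omega_1\mid\exists r\in R_n\,(r\Vdash_{\PP_\zeta}(\alpha,\rho)\in\dot F_n)\}$$
whenever this set is nonempty. The forcing relation here is that of $V$. Both $R_n$ and $F_n^*$ belong to the good model $M[G_{\xi_n}]$. Choose $r\in R_n\cap M[G_{\xi_n}]$ as follows.

$\br\br$ If $\delta\in\dom(F_n^*)$, then pick $\alpha_n\in L_\delta^{F_n^*}$. As $\alpha_n<\delta$, elementarity yields $r\in R_n\cap M[G_{\xi_n}]$ forcing that $\dot F_n(\alpha_n)$ is defined and equal to the ordinal $F_n^*(\alpha_n)$.

$\br\br$ If $\delta\notin\dom(F_n^*)$, then let $r:=p_n$.

The set $\{s\restriction\xi_n\mid s\in D_n,\ s\le r\}$ is dense below $r\restriction\xi_n$, so $r$ has an extension $p_{n+1}$ in $R_n\cap D_n$.
By elementarity, we may take $p_{n+1}\in M[G_{\xi_n}]$, and then $p_{n+1}\in M$, since $q_n$ is generic.
Back in $V$, let $\dot p_{n+1}$ be a $\PP_{\xi_n}$-name for this condition, and obtain $q_{n+1}$ by applying $(*)_{\xi_{n+1}}$ to $\xi_n$, $q_n$ and $\dot p_{n+1}\restriction\xi_{n+1}$.

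Let $q^+\in\PP_\zeta$ be $\bigcup_{n<\omega}q_n$, continued by trivial coordinates.
By (2) and (3), $q_m$ forces $\dot p_n\restriction\xi_m\in\dot G_{\xi_m}$ for all $m\ge n$.
Every condition in $\PP_\zeta\cap M$ has its support inside $M\cap\zeta\s\sup_m\xi_m$.
It follows, exactly as in the proof of preservation of properness \cite[\S2]{Abraham}, that $q^+\Vdash\dot p_n\in\dot G_\zeta$ for every $n$.
In particular, $q^+$ forces $\dot p\in\dot G_\zeta$, and it is $(M,\PP_\zeta)$-generic by (2) and (3).

It remains to verify goodness. Let $G_\zeta$ be generic with $q^+\in G_\zeta$, and let $F\in M[G_\zeta]$ be a partial map with $\delta\in\dom(F)$. Fix $n$ such that $F$ is the interpretation of $\dot F_n$.
As $p_n\in G_\zeta$, there is a condition in $G_\zeta$ below $p_n$ that forces $\delta\in\dom(\dot F_n)$ and decides $\dot F_n(\delta)$. This condition belongs to $R_n$, so $\delta\in\dom(F_n^*)$.
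Thus the first alternative was used at step $n$. As $p_{n+1}\in G_\zeta$, we get $F(\alpha_n)=F_n^*(\alpha_n)$, and so $\alpha_n\in L_\delta^F$.
\end{proof}

\begin{cor}\label{chromatic}
If $\vec L$ is as in Lemma~\ref{guess}, then every countable-support iteration of $\vec L$-proper posets forces that $\Gamma(\vec L)$ has chromatic number $\aleph_1$.
\end{cor}
\begin{proof}
The iteration is proper, so it preserves $\omega_1$. Suppose that $p$ forces $\dot h:\omega_1\to\omega$.
For a sufficiently large $\theta$, fix a good $M\prec\HH_\theta$ containing $\vec L$, $p$, $\dot h$ and the iteration, and let $\delta:=\delta_M$.
Let $q\le p$ be given by Lemma~\ref{iteration}, and let $G$ be generic with $q\in G$.
The identity function on $h^{-1}\{h(\delta)\}$ is a partial map in $M[G]$ with $\delta$ in its domain. So $h(\alpha)=h(\delta)$ for some $\alpha\in L_\delta$.
\end{proof}

The set $T$, which carries no ladders, takes care of $\ch$ and $\diamondsuit$. The next lemma is an instance of Shelah's theory of $T$-complete forcing \cite[Chapter~V, \S1]{PIF}, and we give the direct proof.

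\begin{lemma}\label{complete}
Assume $\diamondsuit(S)$ and $\diamondsuit(T)$. If $\PP_\eta$ is a countable-support iteration of posets of the form $\QQ(\dot c_\xi)$, then $\PP_\eta$ adds no reals and forces $\diamondsuit$.
\end{lemma}
\begin{proof}
Let $\theta$ be sufficiently large.

\begin{claim}
Suppose that $M\prec\HH_\theta$ is countable and contains the iteration, and that $\delta:=\delta_M$ is in $T$.
If $g$ is a filter on $\PP_\eta\cap M$ meeting every dense subset of $\PP_\eta$ in $M$, then $g$ has a lower bound in $\PP_\eta$.
\end{claim}
\begin{proof}
Define a condition $q$ that is trivial outside $M\cap\eta$. For $\xi\in M\cap\eta$, let $q(\xi)$ be a name for
$$t_\xi:=\bigcup\{p(\xi)\mid p\in g\}\cup\{(\delta,(0,0))\}$$
if this is a condition of $\QQ(\dot c_\xi)$, and for $\emptyset$ otherwise.
We show by induction on $\xi\le\eta$ that $q\restriction\xi\le p\restriction\xi$ for all $p\in g$.
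The members of $g$ have their supports inside $M$, so the only step to check is from $\xi\in M$ to $\xi+1$.

By the induction hypothesis, $q\restriction\xi$ forces that $\{p(\xi)\mid p\in g\}$ is directed.
For each $p\in g$, the filter $g$ contains some $s$ such that $s\restriction\xi$ decides $\dom(p(\xi))$, and the value lies in $M$.
For each $\gamma<\delta$, it contains some $s$ such that $s\restriction\xi\Vdash\gamma\in\dom(s(\xi))$.
So $q\restriction\xi$ forces that $t_\xi$ is a function with domain $\delta+1$ and that $\err_{t_\xi}(\beta)$ is finite for all $\beta<\delta$. As $L_\delta=\emptyset$, it forces that $t_\xi$ is a condition, as required.
\end{proof}

Given a condition $p$ and a name for a real, take $M$ as in the claim containing both, and take $g$ with $p\in g$. A lower bound of $g$ decides the real. So no reals are added.

Next, let $\langle N_\delta\mid\delta<\omega_1\rangle$ be as in Lemma~\ref{guess}. For every $\delta<\omega_1$, every poset $\mathbb R\in N_\delta$ and every $r\in\mathbb R$, fix a filter $g(\delta,\mathbb R,r)$ on $\mathbb R$ that contains $r$ and meets all dense subsets of $\mathbb R$ lying in $N_\delta$.
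Let $\mathcal A_\delta$ be the countable family of all sets
$$\{\alpha<\delta\mid\exists s\in g(\delta,\mathbb R,r)\,((s,\alpha)\in W)\},$$
where $\mathbb R$ and $r$ are as above and $W\in N_\delta$.

Suppose that $p$ forces that $\dot X\s\omega_1$ and that $\dot C$ is a club in $\omega_1$. Let $W:=\{(s,\alpha)\in\PP_\eta\times\omega_1\mid s\Vdash\alpha\in\dot X\}$.
Find a countable $M\prec\HH_\theta$ containing $p,\dot X,\dot C,W$ and the iteration, with $\delta:=\delta_M\in T$ and with transitive collapse $\pi:M\to N_\delta$.
By the claim, $g:=\pi^{-1}[g(\delta,\pi(\PP_\eta),\pi(p))]$ has a lower bound $q$.
Then $q\le p$, and $q$ is $(M,\PP_\eta)$-generic, so it forces $\delta\in\dot C$. It also forces
$$\dot X\cap\delta=\{\alpha<\delta\mid\exists s\in g\,((s,\alpha)\in W)\},$$
and this set is in $\mathcal A_\delta$, as witnessed by $\pi(W)$.

Thus, in the extension, every $X\s\omega_1$ satisfies $X\cap\delta\in\mathcal A_\delta$ for stationarily many $\delta$. By Kunen's theorem \cite[Theorem~II.7.14]{Kunen}, the existence of countable families $\mathcal A_\delta$ with this property is equivalent to $\diamondsuit$.
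\end{proof}

The last ingredient is the usual chain condition theorem.

\begin{fact}[Shelah {\cite[Theorem~III.4.1]{PIF}}]\label{cc}
Assume $\ch$. Let $\PP_\eta$ be a countable-support iteration of length $\eta\le\omega_2$ whose iterands are forced to be proper and of size at most $\aleph_1$.
Then $\PP_\eta$ has the $\aleph_2$-cc. If $\eta<\omega_2$, then $\PP_\eta$ is equivalent to a poset of size at most $\aleph_1$ and forces $\ch$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\vec L$ be given by Lemma~\ref{guess}. We force with a countable-support iteration $\PP_{\omega_2}$ of posets $\QQ(\dot c_\xi)$, where $\dot c_\xi$ is a $\PP_\xi$-name for a function from $E$ to $2$.
By Lemma~\ref{step}, applied in the intermediate extensions, all iterands are $\vec L$-proper.
By induction and Fact~\ref{cc}, each $\PP_\xi$ with $\xi<\omega_2$ forces $\ch$, so that the next iterand has size $\aleph_1$.
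Hence $\PP_{\omega_2}$ is proper, has the $\aleph_2$-cc, and is equivalent to a poset of size at most $\aleph_2$. It therefore preserves all cardinals, and it preserves $2^\lambda=\lambda^+$ for every uncountable cardinal $\lambda$.

By the chain condition, every $c:E\to2$ in the final model belongs to the extension by some $\PP_\xi$ with $\xi<\omega_2$.
For each such $\xi$ there are, up to equivalence, only $\aleph_2$ many $\PP_\xi$-names for these colorings. So the names $\dot c_\xi$ can be chosen by bookkeeping in such a way that every $c:E\to2$ of the final model is treated at some stage.
By Lemma~\ref{special}, it becomes special at that stage, and it remains so afterwards.

By Corollary~\ref{chromatic}, $\Gamma(\vec L)$ has chromatic number $\aleph_1$ in the final model. By Lemma~\ref{complete}, this model has no new reals and satisfies $\diamondsuit$, hence also $\ch$.
\end{proof}

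\begin{proof}[Proof of Theorems A and A']
The constructible universe satisfies $\gch$, $\diamondsuit^*$, and $\diamondsuit(Z)$ for every stationary $Z\s\omega_1$.
By Proposition~\ref{star}, (EGH) and (EGH$_2$) hold there for all graphs of size $\aleph_1$.
By Theorem~\ref{main} and Remark~\ref{easy}(1), it has a forcing extension as in Theorem~A, where both fail for $\Gamma(\vec L)$.
\end{proof}

\begin{remark}
Theorem~A cannot be extended to countably many colors. In any graph on $\omega_1$, choose $c:E\to\omega$ with each $c(\cdot,\beta)$ injective. By Remark~\ref{easy}(2), every monochromatic set is then countably chromatic.
\end{remark}

\section{Special edge colorings and Martin's Axiom}\label{linked}

Further posets may be mixed into the iteration of the previous section.

\begin{lemma}\label{sigma}
Every $\sigma$-linked poset $\QQ$ is $\vec L$-proper.
\end{lemma}
\begin{proof}
Being ccc, $\QQ$ is proper. Suppose that $\mathcal P(\QQ)\in\HH_\theta$ and that $M\prec\HH_\theta$ is good with $\QQ\in M$. Let $\delta:=\delta_M$.
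Every condition is $(M,\QQ)$-generic, so it suffices to show that $M[\dot G]$ is forced to be good.
In $M$, write $\QQ=\bigcup_{n<\omega}Q_n$, where the members of each $Q_n$ are pairwise compatible.

Let $\dot F\in M$ be a name for a partial map, and let $r$ force $\delta\in\dom(\dot F)$. By extending $r$, we may assume that it decides $\dot F(\delta)$. Fix $n$ with $r\in Q_n$, and let
$$F^*(\alpha):=\min\{\rho<\omega_1\mid\exists s\in Q_n\,(s\Vdash(\alpha,\rho)\in\dot F)\}$$
whenever this set is nonempty. Then $F^*\in M$, and $r$ witnesses that $\delta\in\dom(F^*)$.
Pick $\alpha\in L_\delta^{F^*}$ and $s\in Q_n$ forcing $\dot F(\alpha)=F^*(\alpha)$. A common extension of $r$ and $s$ forces $\alpha\in L_\delta^{\dot F}$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Use the ground model and the ladder system of Theorem~\ref{main}. Iterate with countable support for $\omega_2$ steps, with posets of the form $\QQ(c)$ at even stages and $\sigma$-linked posets on subsets of $\omega_1$ at odd stages.
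Fact~\ref{cc} applies as before, so cardinals are preserved and $2^{\aleph_0}\le\aleph_2$ in the final model.
By bookkeeping, we may arrange that every coloring $c:E\to2$ and every such $\sigma$-linked poset of an intermediate model is treated cofinally often.
All colorings $c:E\to2$ are then special. By Lemmas \ref{step} and \ref{sigma} and Corollary~\ref{chromatic}, $\Gamma(\vec L)$ has chromatic number $\aleph_1$.

In the final model, let a $\sigma$-linked poset and $\aleph_1$ many dense subsets of it be given. By passing to an elementary substructure, we may assume that the poset is on a subset of $\omega_1$.
The poset, its decomposition into linked sets, and the dense sets all belong to some intermediate model, so a later stage adds a filter meeting the dense sets.
Thus $\MA_{\aleph_1}(\sigma\text{-linked})$ holds. Applying it to Cohen forcing gives $2^{\aleph_0}>\aleph_1$, so $2^{\aleph_0}=\aleph_2$.
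\end{proof}

\begin{remark}
Under the full $\MA_{\aleph_1}$, every graph of the form $\Gamma(\vec L)$ is countably chromatic \cite{HM}. We do not know whether $\MA_{\aleph_1}$ is consistent with a counterexample to (EGH) of another form.
\end{remark}

\end{document}
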